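\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Per}{Per}

\title{An elementary approach to SRB measures for Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedes Bonthonneau, Guillarmou and Weich characterized the SRB measure of a transitive Anosov $\R^\kappa$ action in four ways: as a limit of volumes, by its basin, by its conditional measures, and by its wavefront set. We give a short proof of their theorem, in which the theory of resonances is replaced by a zero-one law and one non-stationary phase estimate. The same estimate also yields their formula for the SRB measure in terms of periodic tori.
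\end{abstract}

\maketitle

\section*{Introduction}

Let $\tau$ be a smooth, locally free Anosov action of $\R^\kappa$ on a closed $n$-dimensional manifold $\M$, with positive Weyl chamber $\W$ (the terminology is recalled in Section~\ref{sec:def}). Let $v$ be a Riemannian volume of total mass $1$. Given an open proper subcone $\mc C\subset\W$ and a linear form $e$ that is positive on $\overline{\mc C}\setminus\{0\}$, we put $\mc C_T=\{A\in\mc C\,|\,e(A)\le T\}$. Our aim is a short proof of the following result of Guedes Bonthonneau, Guillarmou and Weich \cite[Theorem 1]{GGW}. The statement includes the existence of the limit in (1), which they take from their work with Hilgert \cite{GGHW}.

\begin{theorem}\label{thm:main}
Assume that $\tau$ is transitive. For an invariant Borel probability measure $\mu$ the four properties below are equivalent, and exactly one such measure has them.
\begin{enumerate}
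\item $\mu$ is the equilibrium measure: for all $f\in C^0(\M)$ and all $\mc C,e$ as above,
\[
\mu(f)=\lim_{T\to\infty}\frac1{|\mc C_T|}\int_{\mc C_T}\int_\M f(\tau(-A)x)\,dv(x)\,dA.
\]
\item For all $f\in C^0(\M)$, all $\mc C,e$ as above and $v$-almost every $x$,
\[
\mu(f)=\lim_{T\to\infty}\frac1{|\mc C_T|}\int_{\mc C_T}f(\tau(-A)x)\,dA.
\]
\item $\mu$ is an SRB measure: its conditional measures on local stable leaves are absolutely continuous.
\item $\WF(\mu)\subset E_s^*$.
\end{enumerate}
This measure is ergodic and independent of $v$. Its support is $\M$ if $\tau$ is positively transitive.
\end{theorem}

The proof in \cite{GGW} builds on the Ruelle-Taylor resonances of \cite{GGHW}. An averaged propagator is quasi-compact on anisotropic Sobolev spaces, and its leading spectral projector provides both the measure and the characterization (4). The other two characterizations then use a theorem of Ledrappier and Young \cite{LY}, smooth disintegrations along the weak foliations, and a multiparameter ergodic theorem. None of these tools is needed here. From dynamics we take three classical results: the stable manifold theorem, the absolute continuity of strong holonomies with the usual formula for their Jacobians, and Birkhoff's theorem for flows. The first two are also quoted in \cite{GGW}.

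For flows, properties (1)--(3) go back to Sinai, Ruelle and Bowen, see \cite{BR}. For a single partially hyperbolic map with neutral center, there are geometric proofs of existence and uniqueness by Dolgopyat \cite{Dol}, by Climenhaga, Pesin and Zelerowicz \cite{CPZ}, and by Carrasco and Rodriguez-Hertz \cite{CRH}. These works make a transitivity or minimality assumption on that map, and they do not treat cone averages or wavefront sets.

Our method also gives the second main result of \cite{GGW}. For an orbit $Y$, let $L(Y)\subset\R^\kappa$ be the common stabilizer of its points, and let $\mc T$ be the set of orbits with $L(Y)\cap\W\neq\emptyset$. Each $Y\in\mc T$ is a torus $\R^\kappa/L(Y)$ and so carries a Lebesgue measure $\lambda_Y$. For $A\in L(Y)$ we write $\mc P_A$ for the restriction of $d\tau(-A)$ to $E_u\oplus E_s$ at a point of $Y$. Its conjugacy class does not depend on the point.

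\begin{theorem}\label{thm:bowen}
Assume that $\tau$ is transitive and let $\mu$ be its SRB measure. Let $\Omega$ be a relatively compact subset of $\W$ with $|\partial\Omega|=0$ and $|\Omega|>0$. Then, for all $f\in C^0(\M)$,
\[
\mu(f)=\lim_{T\to\infty}\frac1{|T\Omega|}\sum_{Y\in\mc T}\ \sum_{A\in L(Y)\cap T\Omega}\frac{\int_Yf\,d\lambda_Y}{|\det(1-\mc P_A)|}.
\]
\end{theorem}

The choice $\Omega=\{A\in\mc C\,|\,a\le e(A)\le b\}$ with $0<a<b$ gives \cite[Theorem 2]{GGW}.\footnote{A condition on $\partial\mc C$ is implicit there, and some condition is necessary when $\kappa\ge2$. Indeed, inside a convex cone, a union of very thin open cones around the countably many rays through periods gives the same sum but has smaller volume.} The original proof requires semiclassical propagation estimates, the meromorphic continuation of a flat trace, an a priori count of the tori, and a local limit theorem for convolution powers. Humbert \cite{Hum} has since used resonances to obtain an analogous formula for the measure of maximal entropy. Here Theorem~\ref{thm:bowen} follows from Fourier inversion and dominated convergence. We do not recover the spectral results of \cite{GGHW,GGW}, such as the continuation of zeta functions, and we only discuss transitive actions.

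Let us describe the two steps of the argument and where they come from. The first is a zero-one law for the volume of invariant sets that are unions of unstable leaves (Proposition~\ref{prop:01}). It shows that every measure with property (3) has property (2), whatever the regularity of its conditional densities. This step adapts the classical treatment of hyperbolic attractors, namely the construction of Pesin and Sinai \cite{PeSi} followed by Hopf's argument; see \cite[Chapter 11]{BDV}. The distortion bound and the class of sets that we use also appear in \cite[Section 2]{GGW}.

The second step is a bound on the Fourier transform of the kernel of the cone average, uniform in $T$ (Proposition~\ref{prop:osc}). This Fourier transform depends on two frequencies $(\xi,\eta)$. Taking $\xi=0$ shows that $\mu$ has property (4), taking $\eta=0$ shows that no other invariant measure has it, and taking $\xi=-\eta$ gives Theorem~\ref{thm:bowen}. The bound is proved by integrating by parts along strong leaves, a technique found in \cite{LMM,RT} and in \cite[Section 1.2]{GGW}. Weich \cite{Wei} already used it to pair resonant states with functions that are constant along leaves. Reading periodic orbits from the diagonal of a kernel is the idea of Guillemin's trace formula \cite{Gui}, which Dyatlov and Zworski \cite{DZ} combined with wavefront bounds. Deducing their equidistribution from the asymptotics of correlations goes back to Margulis \cite{Mar}. Our contribution is the observation that leafwise integration by parts controls the cone averages themselves, which makes a spectral theory unnecessary.

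\medskip
\textbf{Outline of the paper.} Section~\ref{sec:prelim} fixes the notation and proves three lemmas on regularity along strong leaves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:srb} and Theorem~\ref{thm:bowen} in Section~\ref{sec:tori}.

\section{Anosov actions and their strong foliations}\label{sec:prelim}

\subsection{Anosov actions}\label{sec:def}

We write $X_A$ for the generator of the flow $\tau(tA)$, and $X_1,\dots,X_\kappa$ for the generators given by the standard basis. They form a frame of a bundle $E_0\subset T\M$. An element $A$ is \emph{transversely hyperbolic} if its flow preserves a continuous splitting $T\M=E_0\oplus E_u\oplus E_s$ such that $d\tau(tA)|_{E_s}$ and $d\tau(-tA)|_{E_u}$ decay exponentially as $t\to+\infty$, uniformly on $\M$. The action is \emph{Anosov} if there is such an element $A_0$. As in \cite{GGW}, we exclude the case $T\M=E_0$. The \emph{positive Weyl chamber} $\W$ is the cone of transversely hyperbolic elements with the same bundles as $A_0$. We denote by $E_s^*$ the annihilator of $E_0\oplus E_s$.

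A cone $\mc C$ is \emph{proper} if $\overline{\mc C}\setminus\{0\}\subset\W$. The action is \emph{transitive} if for all non-empty open sets $U,V$ there is $A\in\R^\kappa$ with $\tau(A)U\cap V\ne\emptyset$. It is \emph{positively transitive} if $A$ can always be found in one fixed proper cone.

By commutativity, every $\tau(B)$ preserves the fields $X_A$ and the bundles $E_s$ and $E_u$. Since $\|d\tau(B)\|\le e^{C|B|}$, exponential decay in one direction $A$ holds uniformly in nearby directions. Thus $\W$ is open, and by compactness each proper cone $\mc C$ has constants $C,\gamma>0$ such that
\begin{equation}\label{eq:hyp}
\|d\tau(A)|_{E_s}\|+\|d\tau(-A)|_{E_u}\|\le Ce^{-\gamma|A|},\qquad A\in\mc C.
\end{equation}

\subsection{Regularity along the leaves}\label{sec:leaves}

This subsection is written for $E_s$. Replacing $\tau(A)$ by $\tau(-A)$ gives the corresponding statements for $E_u$. Put $d=\dim E_s$ and $\varphi=\tau(A_0)$. The diffeomorphism $\varphi$ is partially hyperbolic, so the following classical results of \cite{HPS,PuSh,BP} apply; see \cite[Theorems 4.1 and 7.1, and formula (7.3)]{Pes}.

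\begin{prop}\label{prop:classical}
\textup{(a)} The bundle $E_s$ is tangent to a continuous foliation $W^s$ with $C^\infty$ leaves. The local leaves depend continuously on the base point in the $C^\infty$ topology. Two points lie on the same leaf exactly when their forward $\varphi$-orbits approach each other at a suitable exponential rate.

\textup{(b)} Let $h:\Sigma\to\Sigma'$ be the holonomy along local leaves between two smooth $(n-d)$-discs transverse to $E_s$. Then $h$ is absolutely continuous for the induced volumes, with Jacobian
\[
j(x)=\lim_{k\to\infty}\frac{|\det d\varphi^k|_{T_x\Sigma}|}{|\det d\varphi^k|_{T_{h(x)}\Sigma'}|}.
\]
\end{prop}

By (a) the foliation is $\tau$-invariant. We write $W^s_\eps(x)$ for the ball of radius $\eps$ in the leaf of $x$, and $m$ for the Riemannian volume of the leaves. Each point has arbitrarily small neighbourhoods, which we call \emph{boxes}, that are parametrized in smooth local coordinates by
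\[
D\times\Sigma\ni(t,z)\longmapsto(t,h_t(z)),\qquad h_0=\mathrm{id}.
\]
Here $D\subset\R^d$ and $\Sigma\subset\R^{n-d}$ are open balls, the \emph{plaques} $\{z=\mathrm{const}\}$ are pieces of leaves, and all $t$-derivatives of $h_t(z)$ are continuous. We always take a box to be relatively compact in a larger one. Property (3) means that in every box the conditional measures of $\mu$ on the plaques are absolutely continuous with respect to $dt$. By uniqueness of conditional measures, this property is local and does not depend on the type of product neighbourhood used.

For a function $g$ that is smooth along the leaves, let $\nabla^jg$ denote its covariant derivatives along the leaves, and set
\[
[g]_j=\sup|\nabla^jg|,\qquad \|g\|_k=[g]_1+\dots+[g]_k.
\]
There is no term of order zero. In a box, bounds on these derivatives are equivalent to bounds on $\partial_t^\alpha g$ for $1\le|\alpha|\le k$.

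\begin{lemma}\label{lem:contract}
For each proper cone $\mc C$ there are $\gamma>0$ and constants $C_k$ such that
\[
\|g\circ\tau(A)\|_k\le C_ke^{-\gamma|A|}\|g\|_k,\qquad A\in\mc C,\ k\ge1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} there is $R$ such that $\|d\tau(B)|_{E_s}\|\le\frac12$ for all $B\in\mc C$ with $R\le|B|\le2R$. For such $B$ the chain rule gives
\[
[g\circ\tau(B)]_j\le\tfrac12[g]_j+K_j\sum_{1\le i<j}[g]_i,
\]
with $K_j$ independent of $B$. Choose positive weights $c_k,c_{k-1},\dots,c_1$, in this order, so that $\sum_{i<j\le k}K_jc_j\le c_i/4$. Composition with $\tau(B)$ then contracts the seminorm $\sum_{j\le k}c_j[g]_j$ by the factor $\frac34$. If $|A|\ge R$, write $A=lB$ with $l=\lfloor|A|/R\rfloor$ and iterate. If $|A|<R$, the chain rule suffices.
\end{proof}

The next lemma is known \cite{LMM,Wei,GGW}. It has a short proof because the dependence of $j$ on the transversals can be factored out.

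\begin{lemma}\label{lem:density}
The Jacobians in Proposition~\ref{prop:classical} are bounded above and away from zero as long as the discs stay uniformly transverse to $E_s$. In every box $v=w(t,z)\,dt\,dz$, where $\log w$ and all its $t$-derivatives are bounded.
\end{lemma}

\begin{proof}
Let $\beta=\log|\det d\varphi|-\log|\det d\varphi|_{E_s}|$. As $E_s$ is the tangent bundle of the leaves, $\|\beta\|_k<\infty$ for all $k$. For a subspace $V$ complementary to $E_s(x)$, let $\alpha(V)$ be the volume spanned by an orthonormal basis of $V$ together with one of $E_s(x)$. Applying $d\varphi^k$ to these vectors gives
\[
|\det d\varphi^k|_V|=\frac{\alpha(V)}{\alpha(d\varphi^kV)}\exp\sum_{i=0}^{k-1}\beta(\varphi^ix).
\]
Now $d\varphi^kV$ is the graph of a linear map $E_0\oplus E_u\to E_s$ whose norm tends to $0$, and $\alpha(E_0\oplus E_u)$ is a positive continuous function on $\M$. The orbits of $x$ and $y=h(x)$ are asymptotic, so $\alpha(d\varphi^kT_x\Sigma)/\alpha(d\varphi^kT_y\Sigma')\to1$. Therefore
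\begin{equation}\label{eq:jac}
j(x)=\frac{\alpha(T_x\Sigma)}{\alpha(T_y\Sigma')}\exp\sum_{i=0}^\infty\big(\beta(\varphi^ix)-\beta(\varphi^iy)\big).
\end{equation}
By Lemma~\ref{lem:contract}, the series and all its leafwise derivatives in $y$ converge, with uniform bounds. This proves the first assertion.

In a box, $h_t$ is the holonomy between the coordinate slices $\{0\}\times\R^{n-d}$ and $\{t\}\times\R^{n-d}$. By Fubini's theorem $v=w\,dt\,dz$, where $w$ is the expression \eqref{eq:jac} with $x=(0,z)$ and $y=(t,h_t(z))$, multiplied by smooth positive functions of $x$ and of $y$. The logarithm of each factor is bounded, and so are all its $t$-derivatives.
\end{proof}

Put $J_A=|\det d\tau(A)|$. Then $\int J_A\,dv=1$, and $\tau(-A)_*(\rho v)=(\rho\circ\tau(A))J_A\,v$ for any density $\rho$. If $\sigma$ is a measure on a box $D\times\Sigma$, we denote its projection to $\Sigma$ by $\bar\sigma$.

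\begin{lemma}\label{lem:distortion}
Let $\mc C$ be a proper cone. Then $\sup_{A\in\mc C}\|\log J_A\|_k<\infty$ for every $k$. Moreover, each box has a constant $K$ with the following property. For any positive $\rho\in C^\infty(\M)$ and all $A\in\mc C$ that are large enough in terms of $\rho$, the restriction $\sigma$ of $\tau(-A)_*(\rho v)$ to the box satisfies
\begin{equation}\label{eq:harnack}
K^{-1}\,dt\otimes\bar\sigma\le\sigma\le K\,dt\otimes\bar\sigma.
\end{equation}
\end{lemma}

\begin{proof}
We have $\log J_A=\int_0^1(\operatorname{div}X_A)\circ\tau(sA)\,ds$. Hence Lemma~\ref{lem:contract} bounds $\|\log J_A\|_k$ by $C\int_0^1|A|e^{-\gamma s|A|}ds\le C/\gamma$. It also gives $\|(\log\rho)\circ\tau(A)\|_1\le1$ for large $A$. On each plaque, the density $(\rho\circ\tau(A))J_Aw$ of $\sigma$ then varies by a factor bounded independently of $\rho$ and $A$. So it is comparable to its integral in $t$.
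\end{proof}

\section{Characterizations of the SRB measure}\label{sec:srb}

For a weight $\chi\in L^1(\W)$, extended by zero to $\R^\kappa$, and for $f\in C^0(\M)$, we define
\[
S_Tf(x)=\int\chi(A)f(\tau(-TA)x)\,dA.
\]
The averages in Theorem~\ref{thm:main} correspond to $\chi=\mathbf 1_{\mc C_1}/|\mc C_1|$. The operator $S_T$ commutes with the action, and as $T\to\infty$
\begin{gather}
\|(S_Tf)\circ\tau(B)-S_Tf\|_\infty\le\|f\|_\infty\,\|\chi(\cdot+B/T)-\chi\|_{L^1}\to0\quad\text{for }B\in\R^\kappa,\label{eq:folner}\\
S_Tf(x)-S_Tf(y)\to0\quad\text{for }y\in W^u(x).\label{eq:unstable}
\end{gather}
The second limit follows from dominated convergence. A \emph{smooth weight} is a non-negative $\chi\in C_c^\infty(\W)$ of integral $1$. Its support lies in a proper cone.

We also need the smooth discs $W^{ws}_\eps(x)=\{\tau(B)y\,|\,|B|<\eps,\ y\in W^s_\eps(x)\}$, for small $\eps$. They are tangent to $E_0\oplus E_s$, hence uniformly transverse to $W^u$. So for each small $\eps>0$ there is $\delta_\eps>0$ such that
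\begin{equation}\label{eq:product}
d(x,y)<\delta_\eps\quad\Longrightarrow\quad W^u_\eps(y)\cap W^{ws}_\eps(x)\ne\emptyset.
\end{equation}

\subsection{Construction of an SRB measure}

\begin{prop}\label{prop:exist}
There is an invariant probability measure $\mu$ with property \textup{(3)}. If $\tau$ is positively transitive, it has full support.
\end{prop}

\begin{proof}
Fix a smooth weight and put $\mu_T(f)=\int S_Tf\,dv$. Let $\mu$ be a weak limit of $\mu_T$ along a sequence $T\to\infty$. It is invariant by \eqref{eq:folner}.

Fix a box. The inequalities \eqref{eq:harnack} are linear in $\sigma$, so they hold for $\mu_T$ when $T$ is large. Along a subsequence, $\bar\mu_T$ converges vaguely to a finite measure $\omega$ on $\Sigma$. Testing against non-negative functions in $C_c(D\times\Sigma)$ gives
\[
K^{-1}\,dt\otimes\omega\le\mu\le K\,dt\otimes\omega
\]
in the box. This proves (3). It also shows that $\Lambda=\supp\mu$ meets each box in a union of plaques. Thus $\Lambda$ is a union of stable leaves. Being invariant, it contains $W^{ws}_\eps(x)$ for every $x\in\Lambda$.

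Suppose that $\tau$ is positively transitive with cone $\mc C$. Let $U$ be a non-empty open set and let $\eps$ be small. There are $y\in U$ and $A\in\mc C$ such that $d(\tau(A)y,\Lambda)<\delta_\eps$. By \eqref{eq:product}, $W^u_\eps(\tau(A)y)$ meets $\Lambda$. Applying $\tau(-A)$ and \eqref{eq:hyp}, we get $d(y,\Lambda)\le C\eps$. As $U$ and $\eps$ are arbitrary, $\Lambda=\M$.
\end{proof}

\subsection{A zero-one law and the basin of attraction}

From now on $\tau$ is transitive. We call a Borel set \emph{saturated} if it is $\tau$-invariant and is a union of unstable leaves.

\begin{prop}\label{prop:01}
A saturated set $N$ has volume $0$ or $1$. If $v(N)=0$, then $N$ is $m$-null in every stable leaf.
\end{prop}

\begin{proof}
Write $\theta_\eps(x)=m(N\cap W^s_\eps(x))$. We claim that for each small $\eps$ there are $\delta,C>0$ such that
\begin{equation}\label{eq:compare}
\theta_\delta(y)\le C\theta_\eps(x)\qquad\text{whenever }d(x,y)<\delta.
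\end{equation}
Indeed, since $N$ is invariant, its volume inside the disc $W^{ws}_\eps(x)$ is comparable to $\eps^\kappa\theta_\eps(x)$. For small $\delta$, unstable holonomy maps $W^{ws}_\delta(y)$ injectively into $W^{ws}_\eps(x)$. It preserves $N$, and its Jacobian is bounded below by Lemma~\ref{lem:density}. This gives \eqref{eq:compare}.

Suppose that $v(N)=0$, and take a box centered at an arbitrary point $y$. By Lemma~\ref{lem:density}, $N$ is null in almost every plaque. So for small $\eps$ there are points $x$ arbitrarily close to $y$ with $\theta_\eps(x)=0$. By \eqref{eq:compare}, $\theta_\delta(y)=0$, which proves the second assertion.

Next we assume only $v(N)<1$, and show that $N$ is $v$-null in some ball. Cover $\M$ by finitely many boxes, and choose $\eps$ so small that each of their plaques contains a ball $W^s_\eps(x)$. Suppose that $\inf\theta_\eps>0$. A probability measure satisfying \eqref{eq:harnack} in all these boxes then gives $N$ a fixed proportion of the mass of each box. Hence it gives $N$ mass at least some fixed $c>0$. By Lemma~\ref{lem:distortion} this applies to $\tau(-sA_0)_*(\rho v)$, where $\rho$ is any smooth positive probability density and $s$ is large. As $N$ is invariant, we obtain
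\[
\int_N\rho\,dv\ge c.
\]
This is absurd, because $\rho$ can be taken close in $L^1$ to $\mathbf 1_{\M\setminus N}/v(\M\setminus N)$. So there is a convergent sequence $x_k\to x$ with $\theta_\eps(x_k)\to0$. By \eqref{eq:compare}, $\theta_\delta$ vanishes on the ball $B=B(x,\delta)$, and Lemma~\ref{lem:density} gives $v(N\cap B)=0$.

If we also had $v(N)>0$, the same argument for $\M\setminus N$ would give a ball $B'$ with $v(B'\setminus N)=0$. By transitivity some open set $\tau(A)B\cap B'$ is non-empty. Both $N$ and its complement would be null in it, which is impossible.
\end{proof}

\begin{prop}\label{prop:basin}
Let $\mu$ be any invariant probability measure with property \textup{(3)}. For all $f\in C^0(\M)$ and $\chi\in L^1(\W)$ we have $S_Tf\to\mu(f)\int\chi$, both $v$-almost everywhere and $\mu$-almost everywhere.
\end{prop}

\begin{proof}
We may take $f$ and $\chi$ real. Let $f^+=\limsup S_Tf$ and $f^-=\liminf S_Tf$. By \eqref{eq:folner} and \eqref{eq:unstable}, these Borel functions are invariant and constant on unstable leaves. By Proposition~\ref{prop:01} they equal constants $c^\pm$ outside a saturated set $N$ of volume zero. The same proposition shows that $N$ is null in every stable leaf, so (3) gives $\mu(N)=0$.

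Now apply Birkhoff's theorem to the flow $\tau(-s\omega)$, for each unit vector $\omega\in\R^\kappa$. By Fubini's theorem, for $\mu$-almost every $x$ the means $\frac1T\int_0^Tf(\tau(-s\omega)x)\,ds$ converge for almost every $\omega$. For such $x$ and $\omega$, the integral $\int_0^\infty p(s)f(\tau(-Ts\omega)x)\,ds$ converges as $T\to\infty$ when $p$ is a step function. Since $f$ is bounded, it converges for every $p\in L^1(0,\infty)$. Take $p(s)=\chi(s\omega)s^{\kappa-1}$ and integrate in $\omega$. By dominated convergence, $S_Tf(x)$ converges for $\mu$-almost every $x$.

Therefore $c^+=c^-$. The common value is $\mu(f)\int\chi$, because this number equals $\mu(S_Tf)$ for all $T$.
\end{proof}

\subsection{The wavefront set}

Let $\mu$ be the measure of Proposition~\ref{prop:exist}, and fix a smooth weight $\chi$. In a chart we write $e_\xi(x)=e^{i\xi\cdot x}$ and regard $\xi\in\R^n$ as a covector at each point. Given smooth functions $a$ and $b$, each compactly supported in a chart, we set
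\[
I_T(\xi,\eta)=\int_\M a\,e_\xi\;S_T(b\,e_\eta)\,dv.
\]
These integrals are uniformly bounded, and Proposition~\ref{prop:basin} gives
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}I_T(\xi,\eta)=v(a\,e_\xi)\,\mu(b\,e_\eta).
\end{equation}
The rest of the paper follows from \eqref{eq:limit} and the next estimate.

\begin{prop}\label{prop:osc}
For each $c>0$ there are $T_0$ and constants $C_N$, $N\geq1$, such that
\[
|I_T(\xi,\eta)|\le C_N(1+r)^{-N},\qquad r=|\xi|+|\eta|,
\]
whenever $T\ge T_0$ and at least one of the following conditions holds:
\begin{enumerate}[\upshape(i)]
\item $\|\xi|_{E_u}\|\ge cr$ on $\supp a$;
\item $\|\eta|_{E_s}\|\ge cr$ on $\supp b$;
\item $\|\eta|_{E_0}\|\ge cr$ on $\supp b$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $r\ge1$. Recall the non-stationary phase bound. Let $q$ be smooth and compactly supported in a Euclidean space. Let $\Theta$ be a real phase such that, on $\supp q$, we have $|\nabla\Theta|\ge c'r$ and all derivatives of $\Theta$ of positive order are $O(r)$. Integrating by parts $N$ times with $-i|\nabla\Theta|^{-2}\nabla\Theta\cdot\nabla$ gives
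\begin{equation}\label{eq:nsp}
\Big|\int q\,e^{i\Theta}\Big|\le C_Nr^{-N}\sum_{|\alpha|\le N}\int|\partial^\alpha q|.
\end{equation}
We extend the coordinate functions from neighbourhoods of $\supp a$ and $\supp b$ to smooth functions on $\M$, so that Lemma~\ref{lem:contract} applies to them. After rescaling $A$,
\begin{equation}\label{eq:IT}
I_T(\xi,\eta)=\iint T^{-\kappa}\chi(A/T)\,a(x)\,b(\tau(-A)x)\,e^{i(\xi\cdot x+\eta\cdot\tau(-A)x)}\,dv(x)\,dA.
\end{equation}
Here $A$ ranges over a fixed proper cone, and $|A|$ is comparable to $T$.

\emph{Case} (i). Fix $A$. By Lemma~\ref{lem:contract} for $W^u$, the derivatives of $a(x)b(\tau(-A)x)$ along unstable leaves are $O(1)$, and those of $\eta\cdot\tau(-A)x$ are $O(re^{-\gamma|A|})$. For large $T$, the phase therefore has leafwise gradient at least $cr/2$ on $\supp a$, and its leafwise derivatives are $O(r)$. Take a smooth partition of unity subordinate to finitely many boxes for $W^u$. In each box write $dv=w\,dt\,dz$ as in Lemma~\ref{lem:density}, apply \eqref{eq:nsp} in $t$, and integrate in $z$. The integral over $x$ is then $O(r^{-N})$, uniformly in $A$.

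\emph{Case} (ii). Fix $A$ and substitute $x=\tau(A)y$. The integral over $x$ becomes
\[
\int a(\tau(A)y)\,b(y)\,J_A(y)\,e^{i(\xi\cdot\tau(A)y+\eta\cdot y)}\,dv(y).
\]
We argue as in case (i), now along stable leaves. By Lemmas~\ref{lem:contract} and~\ref{lem:distortion}, the amplitude and its leafwise derivatives are $O(J_A(y))$. The resulting bound is $C_Nr^{-N}\int J_A\,dv=C_Nr^{-N}$.

\emph{Case} (iii). Fix $x$ and apply \eqref{eq:nsp} to the integral over $A$ in \eqref{eq:IT}. For a smooth function $g$ we have $\partial_{A_j}\big(g(\tau(-A)x)\big)=-(X_jg)(\tau(-A)x)$. Hence the derivatives of the phase are $O(r)$. Its gradient $-(\eta(X_j))_j$ has length at least $c'r$ on the support of the amplitude. For $T\ge1$, each derivative of the amplitude is uniformly bounded in $L^1(dA)$.
\end{proof}

\begin{prop}\label{prop:wf}
An invariant probability measure $\nu$ satisfies $\WF(\nu)\subset E_s^*$ if and only if $\nu=\mu$.
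\end{prop}

\begin{proof}
Let $\eta_0\notin E_s^*(y_0)$, so that $\eta_0$ is non-zero on $E_s$ or on $E_0$. Take $b$ with small support and $b(y_0)\neq0$. Then (ii) or (iii) holds for $\xi=0$ and all $\eta$ in a conic neighbourhood of $\pm\eta_0$. Choose $a$ with $v(a)=1$ and let $T\to\infty$ in Proposition~\ref{prop:osc}. By \eqref{eq:limit}, $\mu(b\,e_\eta)$ decays rapidly in that neighbourhood. Thus $\WF(\mu)\subset E_s^*$.

Conversely, assume $\WF(\nu)\subset E_s^*$ and let $f\in C^\infty(\M)$. A non-zero covector in $E_s^*$ does not vanish on $E_u$. By continuity of the bundles, every point therefore has a chart $U$, with a symmetric open cone $V\subset\R^n$ and a constant $c>0$, such that
\[
E_s^*(x)\setminus\{0\}\subset V\quad\text{and}\quad\|\xi|_{E_u(x)}\|\ge c|\xi|\qquad\text{for all }x\in U,\ \xi\in V.
\]
For $a\in C_c^\infty(U)$, Fourier inversion of the smooth function $aS_Tf$ gives
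\begin{equation}\label{eq:parseval}
\nu(a^2S_Tf)=(2\pi)^{-n}\int\widehat{aS_Tf}(\xi)\;\nu(a\,e_\xi)\,d\xi.
\end{equation}
Both factors of the integrand are uniformly bounded. Outside $V$ the second one decays rapidly, by the assumption on $\WF(\nu)$; see \cite[Proposition 8.1.3]{Hor}. For the first one, split $f$ into pieces supported in charts and absorb the smooth factor $dx/dv$ into $a$. It becomes a finite sum of integrals $I_T(-\xi,0)$. By case (i) it decays rapidly in $V$, uniformly for large $T$.

By Proposition~\ref{prop:basin}, $\widehat{aS_Tf}(\xi)\to\mu(f)\hat a(\xi)$ for every $\xi$. Dominated convergence in \eqref{eq:parseval} now gives $\nu(a^2S_Tf)\to\mu(f)\nu(a^2)$. Summing over a partition of unity $\sum a_i^2=1$, we get $\nu(S_Tf)\to\mu(f)$. But $\nu(S_Tf)=\nu(f)$ by invariance, so $\nu=\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:basin} gives (3)$\Rightarrow$(2). Dominated convergence gives (2)$\Rightarrow$(1), for every choice of $v$. At most one measure satisfies (1), and the measure $\mu$ of Proposition~\ref{prop:exist} satisfies (3). So each of (1), (2), (3) holds for $\mu$ and for no other invariant probability measure. The same is true of (4), by Proposition~\ref{prop:wf}. The assertion on the support is part of Proposition~\ref{prop:exist}.

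Finally, let $u\in L^1(\mu)$ be invariant. For $f\in C^0(\M)$ and a smooth weight, Proposition~\ref{prop:basin} gives $\mu(uf)=\mu(uS_Tf)\to\mu(u)\mu(f)$. Hence $u$ is constant, and $\mu$ is ergodic.\qed

\section{Periodic tori and the Bowen type formula}\label{sec:tori}

For $f\in C^0(\M)$ and a bounded function $\chi$ with compact support in $\W$, put
\[
\Per_T(f,\chi)=T^{-\kappa}\sum_{Y\in\mc T}\ \sum_{A\in L(Y)\cap\W}\chi(A/T)\,\frac{\int_Yf\,d\lambda_Y}{|\det(1-\mc P_A)|}.
\]

\subsection{A local trace formula}

Let $U$ be a chart, let $a,b\in C_c^\infty(U)$ with $b=1$ on $\supp a$, and let $\chi$ be a smooth weight. When $x$ and $\tau(-TA)x$ both lie in $U$, we can form the displacement
\[
F(x,A)=\tau(-TA)x-x\in\R^n.
\]
Let $\sigma_T$ be the image under $F$ of the compactly supported smooth measure
\[
\chi(A)\,a(x)\,b(\tau(-TA)x)\,dx\,dA.
\]
The next lemma is the computation behind Guillemin's formula; compare \cite[Appendix B]{DZ} and \cite[Section 3.1]{GGW}.

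\begin{lemma}\label{lem:trace}
Every $Y\in\mc T$ is a torus, and the sum defining $\Per_T$ is finite. Near $0$ the measure $\sigma_T$ has a smooth density, whose value at $0$ is $\Per_T(a,\chi)$.
\end{lemma}

\begin{proof}
Let $Z=\{(x,A)\in\M\times\W\,|\,\tau(TA)x=x\}$. In any chart this is the zero set of $F$. At a point of $Z$, the map $d\tau(-TA)$ is the identity on $E_0$, and its restriction $\mc P=\mc P_{TA}$ to $E_u\oplus E_s$ has no eigenvalue of modulus $1$. For $B,B'\in\R^\kappa$ and $u\in E_u\oplus E_s$,
\begin{equation}\label{eq:dF}
dF(X_B+u,B')=(\mc P-1)u-TX_{B'}.
\end{equation}
So $dF$ is onto, and $Z$ is a closed $\kappa$-dimensional submanifold of $\M\times\W$. It is the disjoint union of the sets $Y\times\{A\}$ with $TA\in L(Y)\cap\W$. These are connected and $\kappa$-dimensional, hence open in $Z$, so they are its components. It follows that each $Y$ is compact, thus a torus, and that only finitely many components meet $\M\times\supp\chi$.

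Since $F$ is a submersion along $Z$, the measure $\sigma_T$ has a smooth density near $0$. Its value at $0$ is the integral of $\chi(A)a(x)$ over $Z$ against the fibre measure $\delta_0(F)\,dx\,dA$. To compute this measure, choose a basis $(u_i)$ of $E_u\oplus E_s$ such that $(X_j,u_i)$ has $dx$-volume $1$. Then $(X_j,u_i,\partial_{A_j})$ has $dx\,dA$-volume $1$, and the $X_j$ are tangent to $Z$. By \eqref{eq:dF}, the images of $(u_i,\partial_{A_j})$ under $dF$ span the volume $T^\kappa|\det(1-\mc P)|$. The fibre measure on $Y\times\{A\}$ is therefore $T^{-\kappa}|\det(1-\mc P)|^{-1}\lambda_Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bowen}}

A non-zero covector cannot vanish on all of $E_u$, $E_s$ and $E_0$. So if the chart $U$ is small, there is $c>0$ such that every pair $(-\eta,\eta)$ satisfies one of the three conditions of Proposition~\ref{prop:osc}. With the amplitude $a\,dx/dv$ in place of $a$, we have
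\[
\int e^{i\eta\cdot z}\,d\sigma_T(z)=I_T(-\eta,\eta).
\]
This function thus decays rapidly in $\eta$, uniformly for $T\ge T_0$. By \eqref{eq:limit} it converges pointwise to $\hat a(\eta)\mu(b\,e_\eta)$. Lemma~\ref{lem:trace}, Fourier inversion and dominated convergence give
\[
\Per_T(a,\chi)=(2\pi)^{-n}\int I_T(-\eta,\eta)\,d\eta\ \longrightarrow\ (2\pi)^{-n}\int\hat a(\eta)\,\mu(b\,e_\eta)\,d\eta=\mu(ab)=\mu(a).
\]
By linearity and a partition of unity, $\Per_T(f,\chi)\to\mu(f)\int\chi$ for all $f\in C^\infty(\M)$ and all non-negative $\chi\in C_c^\infty(\W)$.

It remains to remove the smoothness assumptions. By linearity we may assume that $f\in C^0(\M)$ is positive. Choose smooth functions $0\le f_-\le f\le f_+$ with $\|f_+-f_-\|_\infty$ small. Since $|\partial\Omega|=0$, we can also choose $0\le\chi_-\le\mathbf 1_\Omega\le\chi_+$ in $C_c^\infty(\W)$ with $\int(\chi_+-\chi_-)$ small. Then
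\[
\Per_T(f_-,\chi_-)\le\Per_T(f,\mathbf 1_\Omega)\le\Per_T(f_+,\chi_+),
\]
so $\Per_T(f,\mathbf 1_\Omega)\to\mu(f)|\Omega|$. As $|T\Omega|=T^\kappa|\Omega|$, this is the assertion.\qed

\end{document}
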